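\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\Gamma}
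\newcommand{\mv}{M^{\cD}_{I,o}}
\newcommand{\mvq}{\bar{M}^{\cD}_{I,o}}

\begin{document}

\title[Chern classes and rational points]{Chern classes and rational
points on\\ modular varieties of $\cD$-elliptic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Papikian found the limit, as the level grows, of the ratio between the
number of rational points on a modular variety of $\cD$-elliptic
sheaves and the sum of its Betti numbers. We give a short proof of his
theorem by showing that the number of points and the Euler
characteristic are explicit multiples of one intersection number,
which never has to be evaluated. The proof also gives an exact formula
as soon as the level has larger degree than the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $Y$ be a smooth projective variety over a finite field. Write
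$h^i(Y)$ for the dimension of its $i$-th geometric $\ell$-adic
cohomology group, and put
$$
h(Y)=\sum_i h^i(Y),\qquad \chi(Y)=\sum_i(-1)^ih^i(Y).
$$
The Weil--Deligne bound limits the number of rational points of $Y$ in
terms of the $h^i(Y)$, and one would like to know how much of this
bound can be realized when $h(Y)$ is large. For curves over a field of
square order the answer is known. Drinfeld and Vladut \cite{DV}
improved the bound asymptotically, and modular curves attain the
improved bound thanks to their supersingular points \cite{Ihara},
\cite{TVZ}. In \cite{Pap}, Papikian carried the computation for
modular curves over to a family of varieties of arbitrary dimension.
Our purpose is to prove his result in a simpler way.

\subsection{Main result}
Let $C=\p^1_{\F_q}$, $A=\F_q[T]$ and $F=\F_q(T)$. Take $d\geq 2$, a
central division algebra $D$ of dimension $d^2$ over $F$ which splits
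at $\infty$, and a sheaf $\cD$ of maximal $\cO_C$-orders in $D$. Let
$R$ be the set of ramified places of $D$. As in \cite{Pap}, assume
that $D$ stays a division algebra at each place of $R$; our own
arguments will not refer to this. Fix a place
$o\notin R\cup\{\infty\}$. Its residue field $\F_o$ has $q_o$
elements, and $\F_o^{(m)}$ is the extension of $\F_o$ of degree $m$.

Throughout, $I=\Spec(A/\fp)$ is an \textit{admissible} level. This
means that $\fp$ is a prime outside $R\cup\{o\}$ and that
$c\mapsto c^d$ is a bijection of the group
$$
\Delta:=(A/\fp)^\times/\F_q^\times.
$$
Let $\mv$ be the fibre at $o$ of the moduli scheme of $\cD$-elliptic
sheaves with level-$I$ structure. The group $\Delta$ acts on it by
scaling the level structure, and we put $\mvq=\mv/\Delta$. Finally,
let
$$
\kappa:=\frac1d\prod_{r=1}^{d-1}(q_o^r-1).
$$

\begin{thm}[{\cite[Thm. 1.2]{Pap}}]\label{thm-main}
The $\F_o$-variety $\mvq$ is smooth, projective and geometrically
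irreducible of dimension $d-1$. As $I$ runs through the admissible
levels,
$$
\lim_{\deg(I)\to\infty}\frac{\#\mvq(\F_o^{(d)})}{h(\mvq)}=\kappa.
$$
\end{thm}

We obtain the limit from an identity. If $\deg(I)>\deg(o)$, then
\begin{equation}\label{eq-exact}
\#\mvq(\F_o^{(d)})=(-1)^{d-1}\kappa\,\chi(\mvq)=
\begin{cases}
\kappa\, h(\mvq), & d \text{ odd},\\
\kappa\,(h(\mvq)-2d), & d \text{ even}.
\end{cases}
\end{equation}

\subsection{Earlier work}
The proof in \cite{Pap} evaluates the numerator and the denominator
separately. The numerator is turned into an adelic volume by means of
the classification of isogeny classes and of the points in each class.
The denominator is turned into another volume by means of
rigid-analytic uniformization, the theorems of Schneider--Stuhler,
Berkovich and Garland--Casselman, and Serre's Euler--Poincar\'e
measure. Both volumes are then computed from zeta functions of
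division algebras, and most of their factors cancel.

We omit all of these steps. Besides standard algebraic geometry, we
use two theorems of Laumon, Rapoport and Stuhler \cite{LRS}, on which
\cite{Pap} relies as well. One is the existence of the smooth
projective moduli scheme. The other describes its cohomology
\emph{outside} the middle degree. The second theorem is deep, and we
do not reprove it. We need it only for the connected components and
for the Betti numbers $h^i(\mvq)$ with $i\neq d-1$, each of which is
$0$ or $1$. Nothing is quoted about the middle cohomology or about
numbers of points.

Several of the ideas we use are well known. Counting supersingular
elliptic curves as zeros of the Hasse invariant is classical
\cite[\S12.4]{KM}. Gekeler \cite{Gekeler} used higher Hasse invariants
to count supersingular Drinfeld modules (see also \cite{HY}), and the
sections of Lemma \ref{lem-hasse} are the analogues of those which Ito
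\cite{Ito} constructed on unitary Shimura varieties. Computing classes
of strata in terms of Hodge classes, and finding relations among Chern
classes from Frobenius, follows the work of Ekedahl and van der Geer
on abelian varieties \cite{vdG}. Proposition \ref{prop-chi} is a form
of Hirzebruch proportionality. Kurihara \cite{Kurihara} proved such a
result through uniformization, and it is applied to the present
varieties in \cite{UW}; for general shtukas see \cite{FYZ}. Lemma
\ref{lem-KS} makes explicit the deformation argument of Drinfeld which
underlies the smoothness theorem in \cite[\S4]{LRS}. From \cite{Pap}
we keep the use of admissibility and the idea that at large level the
rational points are exactly the supersingular ones, although we prove
the latter differently.

\subsection{Outline of the proof}
Section \ref{sec-moduli} recalls the moduli scheme, proves the first
assertion of Theorem \ref{thm-main}, and introduces a line bundle
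$\omega$. Let $\lambda=c_1(\omega)$.

In Section \ref{sec-chern} we show that the tangent bundle has an
Euler sequence like that of projective space. Hence the Euler
characteristic is $(-1)^{d-1}d\cdot\deg(\lambda^{d-1})$.

In Section \ref{sec-ss} we cut out the supersingular locus by sections
of $\omega^{q_o^r-1}$, $1\leq r\leq d-1$. On this subscheme the $d$-th
power of Frobenius agrees with an element of $\Delta$. This one fact
shows both that the locus is finite and reduced, so that it has
$\prod(q_o^r-1)\cdot\deg(\lambda^{d-1})$ points, and that these points
become rational on $\mvq$. A degree count on $\p^1$ excludes other
rational points.

In Section \ref{sec-betti} we check that $h(\mvq)\to\infty$ and pass
to the limit.

\section{Notation}

\subsection{}
Let $k=\overline{\F}_o$ and $\delta=\deg(o)$. Let $f\in A$ be the
monic polynomial with divisor $o-\delta\infty$, and let
$\theta\in\F_o$ be the class of $T$. We fix an isomorphism of the
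completion $\cD_o$ with $\M_d(\F_o[[f]])$, and denote by $e\in\cD_o$
the first diagonal matrix unit.

\subsection{}
For an $\F_o$-scheme $S$, let $\Frob_S$ be its $q$-power Frobenius and
let $C\times S$ be the product over $\F_q$. Put
$\tau=\id_C\times\Frob_S$. The letter $\sigma$ stands for both
$\tau^\delta$ and $\Frob_S^\delta$. The divisor $o\times S$ is the
disjoint union of the sections
$$
\G_j=\{T=\theta^{q^j}\},\qquad j\in\Z/\delta\Z,
$$
and $\tau^*\G_j=\G_{j+1}$.

\subsection{}
Cohomology has coefficients in $\overline{\Q}_\ell$, $\ell\nmid q$.
Chern classes are taken in the Chow ring with rational coefficients.

\section{Moduli schemes of $\cD$-elliptic sheaves}\label{sec-moduli}

\subsection{Definitions}
Let $S$ be an $\F_o$-scheme. A \textit{$\cD$-elliptic sheaf} $\cE$ of
characteristic $o$ over $S$ is an increasing chain $(\cE_i)_{i\in\Z}$
of right $\cD$-modules on $C\times S$, locally free of rank $d^2$ over
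$\cO_{C\times S}$, with $\cD$-linear injections
$t:\tau^*\cE_i\to\cE_{i+1}$ which commute with the inclusions. One
requires:
\begin{enumerate}
\item[(i)] $\cE_{i+d}=\cE_i(\infty)$;
\item[(ii)] $\cE_{i+1}/\cE_i$ is a vector bundle of rank $d$ on
$\infty\times S$;
\item[(iii)] $\cE_{i+1}/t(\tau^*\cE_i)$ is a vector bundle of rank $d$
on $\G_0$.
\end{enumerate}
A \textit{level-$I$ structure} is a $\cD$-linear isomorphism
$\iota:\cD|_I\boxtimes\cO_S\to\cE_0|_{I\times S}$ with
$t\circ\tau^*\iota=\iota$. For a scheme $S$ over
$C'=C-R-I-\{\infty\}$ the definitions are the same, with the graph of
$S\to C$ in place of $\G_0$.

\begin{thm}[{\cite[(4.1), (5.1), (6.2)]{LRS}}]\label{thm-rep}
The pairs $(\cE,\iota)$, taken up to a shift of the index $i$, have a
fine moduli scheme $M^\cD_I$. It is smooth and projective over $C'$,
of pure relative dimension $d-1$.
\end{thm}

A shift by one changes $\deg\cE_0$ by $d$. We remove the shifts by
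requiring $0\leq\deg\cE_0<d$ on all geometric fibres, a condition
which $\tau^*$ preserves. An element $c\in(A/\fp)^\times$ acts by
$[c](\cE,\iota)=(\cE,c\iota)$. Elements of $\F_q^\times$ are
automorphisms of $\cE$, so the action factors through $\Delta$.

Put $X=\mv\otimes_{\F_o}k$, and let $\Fr:X\to X$ be the $k$-linear
Frobenius endomorphism relative to $\F_o$. On points with values in
any $k$-scheme it is given by
$$
\Fr(\cE,\iota)=(\sigma^*\cE,\sigma^*\iota).
$$

\subsection{Connected components}
Let $\A$ be the adele ring of $F$, $\A^\infty$ the ring of finite
adeles, and $\Nr$ the reduced norm of $D$.

\begin{thm}[{\cite[(14.9), (14.10), (14.12)]{LRS}}]\label{thm-LRS}
Let $0\leq i\leq 2d-2$ and $i\neq d-1$. Consider the representation
$\varinjlim_J H^i(M^\cD_J\otimes\bar F)$ of
$(D\otimes_F\A^\infty)^\times$, where $J$ runs through all levels
prime to $\infty$. For odd $i$ it is zero. For even $i$ its
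semisimplification is $\bigoplus_\psi\psi\circ\Nr$, the sum being over
the smooth characters $\psi$ of
$F^\times\backslash\A^\times/F_\infty^\times$.
\end{thm}

\begin{cor}\label{cor-comp}
The group $\Delta$ permutes the connected components of $X$ simply
transitively. The variety $\mvq$ is smooth, projective and
geometrically irreducible of dimension $d-1$, and
$h^i(\mvq)=h^i(\p^{d-1})$ for $i\neq d-1$.
\end{cor}

\begin{proof}
Since $A$ is a principal ideal domain with unit group $\F_q^\times$,
the characters $\psi$ of conductor dividing $I$ are the characters of
$\Delta$. A scalar $c$ has reduced norm $c^d$. Take the invariants of
level $I$ in Theorem \ref{thm-LRS} and apply smooth and proper base
change. For $i$ as in that theorem, the $\Delta$-module $H^i(X)$ is
then zero if $i$ is odd and $\bigoplus_\psi\psi^d$ if $i$ is even. By
admissibility, this sum is the regular representation of $\Delta$.

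For $i=0$ it follows that $X$ has $\#\Delta$ components and that no
nontrivial element of $\Delta$ fixes one of them. So each component
maps isomorphically onto $X/\Delta=\mvq\otimes k$, and
$h^i(\mvq)=h^i(X)/\#\Delta$. With Theorem \ref{thm-rep}, this proves
all the assertions.
\end{proof}

\subsection{The line bundle $\omega$}
Let $\cE$ be a $\cD$-elliptic sheaf of characteristic $o$ over a
noetherian scheme $S$. The cokernel of $t$ is flat over $S$, so $t$
stays injective after any base change. The iterate
$$
t^n=t\circ\tau^*t\circ\cdots\circ\tau^{(n-1)*}t:\
\tau^{n*}\cE_i\to\cE_{i+n}
$$
is therefore injective, and it is invertible outside
$\G_0\cup\dots\cup\G_{n-1}$.

The completion $\widehat\cE$ of $\cE_i$ along $\G_0$ does not depend
on $i$, and $\cD_o$ acts on it. Put $\cN=\widehat\cE e$. This is a
locally free $\cO_S[[f]]$-module of rank $d$, and
$\widehat\cE\cong\cN^{\oplus d}$ by Morita equivalence. Pull-backs of
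$\cN$ are understood to be $f$-adically completed. In the
factorization $t^\delta=t\circ\tau^*t^{\delta-1}$, the map
$\tau^*t^{\delta-1}$ is invertible near $\G_0$. By (iii), $t^\delta$
thus induces an exact sequence
\begin{equation}\label{eq-phi}
0\to\sigma^*\cN\xrightarrow{\ \phi\ }\cN\to\omega\to0,
\end{equation}
in which $\omega$ is a line bundle on $S$ killed by $f$. Let
$\cH=\cN/f\cN$, a vector bundle of rank $d$ on $S$. The snake lemma
for multiplication by $f$ on (\ref{eq-phi}) gives an exact sequence
\begin{equation}\label{eq-four}
0\to\omega\to\sigma^*\cH\xrightarrow{\ \phi\ }\cH\to\omega\to0.
\end{equation}
In particular, $\omega$ is a subbundle of $\sigma^*\cH$. These
constructions commute with base change. We apply them to the universal
sheaf over $X$ and put $\lambda=c_1(\omega)$.

\section{Chern class calculation}\label{sec-chern}

\begin{lem}\label{lem-KS}
The tangent bundle $\cT_X$ is isomorphic to
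$\omega^{-1}\otimes(\sigma^*\cH/\omega)$.
\end{lem}

\begin{proof}
As a Frobenius pull-back, $\sigma^*\cH$ has a connection for which the
sections pulled back from $\cH$ are horizontal. Differentiating
sections of $\omega$ gives an $\cO_X$-linear map
$$
\KS:\cT_X\to\omega^{-1}\otimes(\sigma^*\cH/\omega).
$$
Both bundles have rank $d-1$. So it suffices to show that a tangent
vector $v$ at a point $x\in X(k)$ vanishes if $\KS(v)=0$.

Regard $v$ as a deformation $(\cE,\iota)$ of $x$ over
$S=\Spec(k[\epsilon]/\epsilon^2)$, and let $(\cE',\iota')$ be the
constant deformation. The morphism $\Frob_S$ factors through the
closed point of $S$. Hence the identity of $x$ induces an isomorphism
$$
\alpha:\tau^*(\cE,\iota)\to\tau^*(\cE',\iota'),
$$
and $\tau^*\beta=\alpha$ for every map $\beta:\cE_i\to\cE_i'$ which is
the identity modulo $\epsilon$. The condition $\KS(v)=0$ says that the
resulting identification of $\sigma^*\cH$ with $\sigma^*\cH'$ matches
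the kernels of $\phi$ and $\phi'$. The factor $\tau^*t^{\delta-1}$ of
$\phi$ is invertible near $\G_0$ and compatible with $\alpha$. By
Morita equivalence, $\alpha$ therefore carries $\ker(t|_{\G_0})$ onto
$\ker(t'|_{\G_0})$.

Consider the sections of $\tau^*\cE_{i-1}$ whose restriction to $\G_0$
lies in $\ker(t|_{\G_0})$. By (iii), $t$ maps the sheaf of these
sections isomorphically onto $\cE_i(-\G_0)$, and likewise for $\cE'$.
It follows that $\beta=t'\alpha t^{-1}$, defined at first outside
$\G_0$, extends to an isomorphism $\cE_i(-\G_0)\to\cE'_i(-\G_0)$, and
hence to an isomorphism $\cE_i\to\cE_i'$. It is $\cD$-linear, commutes
with the inclusions, and is the identity modulo $\epsilon$, since all
this can be checked outside $\G_0$. Thus $\tau^*\beta=\alpha$, and
$$
\beta\circ t=t'\circ\tau^*\beta,\qquad
\beta\circ\iota=\beta\circ t\circ\tau^*\iota
=t'\circ\tau^*\iota'=\iota'.
$$
So the deformation is trivial, that is, $v=0$.
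\end{proof}

\begin{prop}\label{prop-chi}
$\chi(X)=(-1)^{d-1}d\cdot\deg(\lambda^{d-1})$.
\end{prop}

\begin{proof}
By (\ref{eq-four}), $\sigma^*\cH$ and $\cH$ have the same Chern
classes. By the splitting principle,
$c_i(\sigma^*\cH)=q_o^ic_i(\cH)$. Hence these classes vanish for
$i>0$. Lemma \ref{lem-KS} gives an exact sequence
$$
0\to\cO_X\to\omega^{-1}\otimes\sigma^*\cH\to\cT_X\to0,
$$
so $c(\cT_X)=(1-\lambda)^d$. Finally, $\chi(X)$ is the
self-intersection number of the diagonal \cite[VI.12.3]{Milne}, which
is $\deg c_{d-1}(\cT_X)$ \cite[Ex. 8.1.12]{Fulton}.
\end{proof}

\section{Supersingular $\cD$-elliptic sheaves}\label{sec-ss}

\subsection{Hasse invariants}
Let $\cN_r\subset\cN$ be the image of the injection
$\phi^r:\sigma^{r*}\cN\to\cN$ induced by $t^{r\delta}$. Then
$$
\cN_r/\cN_{r+1}\cong\sigma^{r*}\omega=\omega^{q_o^r}.
$$
So $\cN/\cN_r$ is a vector bundle of rank $r$ on $X$, and its
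formation commutes with base change. Let $Z_r\subset X$ be the zero
scheme of the endomorphism $f$ of this bundle. In other words, $Z_r$
is defined by the condition $f\cN\subset\cN_r$. We have
$$
X=Z_1\supset Z_2\supset\dots\supset Z_d=:Z,
$$
and we call $Z$ the \textit{supersingular locus}. It is stable under
$\Delta$, because its definition does not involve $\iota$.

\begin{lem}\label{lem-hasse}
For $1\leq r\leq d-1$, the scheme $Z_{r+1}$ is the zero scheme of a
section $s_r$ of $\omega^{q_o^r-1}$ on $Z_r$.
\end{lem}

\begin{proof}
Over $Z_r$ we have $f\cN\subset\cN_r$. Pulling back by $\sigma$ and
applying $\phi$ gives $f\cN_1\subset\cN_{r+1}$. Thus multiplication by
$f$ induces a map of line bundles
$$
s_r:\omega=\cN/\cN_1\to\cN_r/\cN_{r+1}=\omega^{q_o^r}.
$$
After any base change, $s_r$ vanishes if and only if $f$ kills
$\cN/\cN_{r+1}$.
\end{proof}

\begin{lem}\label{lem-frob}
The morphisms $\Fr^d$ and $[f^{-1}]$ agree on the scheme $Z$.
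Consequently, $Z$ is finite and reduced.
\end{lem}

\begin{proof}
Work over $Z$. The surjection $\cN/f\cN\to\cN/\cN_d$ is a map of
bundles of the same rank, so $\cN_d=f\cN$. Hence $t^{d\delta}$ is $f$
times an isomorphism near $\G_0$, and $\tau^{j*}t^{d\delta}$ is $f$
times an isomorphism near $\G_j$. For $0<j<\delta$ we have
$$
t^{d\delta}\circ\sigma^{d*}t^j=t^j\circ\tau^{j*}t^{d\delta},
$$
where $t^j$ and $\sigma^{d*}t^j$ are invertible near $\G_j$. So
$t^{d\delta}$ is $f$ times an isomorphism near every component of
$o\times Z$, and it is invertible elsewhere. Its image in
$\cE_{i+d\delta}=\cE_i(\delta\infty)$ is therefore
$\cE_i(\delta\infty-o)=f\cE_i$. This means that
$$
f^{-1}t^{d\delta}:\sigma^{d*}\cE\to\cE
$$
is an isomorphism of $\cD$-elliptic sheaves. It takes
$\sigma^{d*}\iota$ to $f^{-1}\iota$, which proves the first claim.

The differential of $\Fr^d$ is zero, while that of the automorphism
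$[f^{-1}]$ is injective. Hence the tangent space of $Z$ at every
closed point is zero.
\end{proof}

\begin{prop}\label{prop-mass}
$\#Z(k)=\prod_{r=1}^{d-1}(q_o^r-1)\cdot\deg(\lambda^{d-1})$.
\end{prop}

\begin{proof}
Intersect $[X]$ successively with the pseudo-divisors defined by
$s_1,\dots,s_{d-1}$, as in \cite[\S\S2.2--2.5]{Fulton}. The result is
a zero-cycle on the finite scheme $Z$ whose class in $X$ is
$\prod_r c_1(\omega^{q_o^r-1})$. By \cite[Prop. 2.3(d)]{Fulton}, it
may be computed on any open neighbourhood of $Z$.

Let $x\in Z(k)$. As $Z$ is finite and reduced, lifts of local
equations for $s_1,\dots,s_{d-1}$ generate the maximal ideal of
$\cO_{X,x}$, a regular local ring of dimension $d-1$. They thus form a
regular system of parameters. So near $x$ each $Z_{r+1}$ is a smooth
divisor in $Z_r$, and $x$ has multiplicity one in the zero-cycle.
\end{proof}

\subsection{Rational points}

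\begin{prop}\label{prop-rat}
Let $m\geq1$ and $\deg(I)>m\delta$. A point $x\in X(k)$ has
$\F_o^{(dm)}$-rational image in $\mvq$ if and only if $x\in Z(k)$.
\end{prop}

\begin{proof}
The image of $x$ is rational over $\F_o^{(dm)}$ exactly when
$\Fr^{dm}(x)=[c^{-1}]x$ for some $c\in(A/\fp)^\times$. For
$x\in Z(k)$ this holds by Lemma \ref{lem-frob}.

Conversely, suppose it holds for $x=(\cE,\iota)$. Then there is an
isomorphism $u:\sigma^{dm*}\cE\to\cE$ which takes $\sigma^{dm*}\iota$
to $c^{-1}\iota$. The map
$$
\pi=t^{dm\delta}\circ u^{-1}:\cE_0\to\cE_0(m\delta\infty)
$$
of vector bundles on $\p^1_k$ is multiplication by $c$ over $I$. Lift
$c$ to a polynomial $a\in A$ of degree less than $\deg(I)$. Both $\pi$
and $a$ have poles of order less than $\deg(I)$ at $\infty$, and they
agree over $I$. Hence $\pi-a$ is a map
$$
\cE_0\to\cE_0\otimes\cL,\qquad
\cL=\cO\bigl((\deg(I)-1)\infty-I\bigr).
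$$
The non-leading coefficients of its characteristic polynomial are
sections of positive powers of $\cL$. They vanish because
$\deg\cL=-1$. So $\pi-a$ is nilpotent.

It follows that $a(\theta)$ is the only eigenvalue of $\pi$ on the
$d$-dimensional $k$-vector space $\cH$. View $\phi$ and $u$ as
semilinear maps from $\cH$ to itself. They commute, $u$ is bijective,
and $\pi=\phi^{dm}u^{-1}$. Since $\phi$ is not surjective,
$a(\theta)=0$. Thus $\pi$ is nilpotent on $\cH$, and so is $\phi$. The
subspaces $\phi^r(\cH)$ then decrease strictly until they reach zero,
so $\phi^d(\cH)=0$. This says that $\cN_d\subset f\cN$. Both have
codimension $d$ in $\cN$, so they are equal and $x\in Z(k)$.
\end{proof}

\begin{thm}\label{thm-count}
If $m\geq 1$ and $\deg(I)>m\deg(o)$, then
$$
\#\mvq(\F_o^{(dm)})=(-1)^{d-1}\kappa\,\chi(\mvq).
$$
\end{thm}

\begin{proof}
Propositions \ref{prop-chi} and \ref{prop-mass} give
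$\#Z(k)=(-1)^{d-1}\kappa\,\chi(X)$. Divide by $\#\Delta$. By Corollary
\ref{cor-comp}, $\Delta$ acts freely on $X(k)$ and
$\chi(X)=\#\Delta\cdot\chi(\mvq)$. By Proposition \ref{prop-rat},
$Z(k)/\Delta=\mvq(\F_o^{(dm)})$.
\end{proof}

\section{Asymptotic Betti numbers}\label{sec-betti}

Write $h=h(\mvq)$. We do not need to know how fast $h$ grows, and the
following crude bound is enough.

\begin{lem}\label{lem-grow}
$\deg(I)\leq(h+1)\deg(o)$. In particular, $h\to\infty$ as
$\deg(I)\to\infty$.
\end{lem}

\begin{proof}
Let $a_m=\#\mvq(\F_o^{(dm)})$. By the Grothendieck--Lefschetz trace
formula, the sequence $a_m-a_1$ is a linear combination of at most
$h+1$ geometric progressions with distinct nonzero ratios. Suppose
that $\deg(I)>(h+1)\deg(o)$. By Theorem \ref{thm-count}, the sequence
vanishes for $1\leq m\leq h+1$. By Vandermonde's determinant, it then
vanishes for all $m$. So $\mvq(k)$ is finite, which is impossible for
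a variety of dimension $d-1\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The geometric assertions are contained in Corollary \ref{cor-comp},
which also gives $h^i(\mvq)$ for $i\neq d-1$. If $d$ is odd, there is
no cohomology in odd degrees, so $\chi(\mvq)=h$. If $d$ is even, the
even Betti numbers add up to $d$, so $-\chi(\mvq)=h-2d$. Theorem
\ref{thm-count} with $m=1$ now gives (\ref{eq-exact}). Dividing by $h$
and using Lemma \ref{lem-grow}, we obtain the limit $\kappa$.
\end{proof}

\begin{rem}
Theorem \ref{thm-LRS} was used only through Corollary \ref{cor-comp}.
In particular, the identity $\#Z(k)=(-1)^{d-1}\kappa\,\chi(X)$, from
which the value of the limit comes, and the description of the
rational points in Proposition \ref{prop-rat} require nothing from
\cite{LRS} beyond Theorem \ref{thm-rep}.
\end{rem}

\end{document}
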